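\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{Optimal Matrix Completion by Clipped Golfing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The golfing scheme reaches the optimal sampling rate for matrix completion once its steps are clipped. This gives a short proof of Hariri's theorem that nuclear-norm minimization recovers a fixed \(\mu\)-incoherent \(n_1\times n_2\) matrix of rank \(r\), with high probability, from a Bernoulli sample of expected size \(O(\mu r\max\{n_1,n_2\}\log(n_1+n_2))\).

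The certificate is built in one pass over independent batches. Each batch handles a part of the residual with small entries, rows and columns, and the rest waits for later batches. A single potential shows that the residual dies out. The proof needs no trace expansion, U-statistic, noncommutative Rosenthal inequality or near-isometry estimate. Beyond elementary probability and linear algebra, it uses only the Golden--Thompson inequality.
\end{abstract}

\section{Recovery from small batches}

Let \(M\in\R^{n_1\times n_2}\) have rank \(r\ge1\) and compact singular value decomposition \(U\Sigma V\tp\). It is called \(\mu\)-incoherent when the rows of \(U\) have squared norms at most \(\mu r/n_1\) and the rows of \(V\) have squared norms at most \(\mu r/n_2\). A random set \(\Omega\) contains each position of the matrix with probability \(p\), independently of the others. We try to recover \(M\) by solving
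\begin{equation}\label{eq:program}
 \text{minimize }\norm X_*\quad\text{over all \(X\in\R^{n_1\times n_2}\) that agree with \(M\) on \(\Omega\).}
\end{equation}
The norms \(\norm\cdot_*\), \(\norm\cdot_F\) and \(\norm\cdot_{\op}\) are the \(\ell_1\), \(\ell_2\) and \(\ell_\infty\) norms of the singular values.

\begin{theorem}\label{thm:main}
Let \(M\) be a fixed \(\mu\)-incoherent real \(n_1\times n_2\) matrix of rank \(r\ge1\), where \(\mu\ge1\), and put \(D=n_1+n_2\). If
\[
 2^{17}\,\frac{\mu r\log D}{\min(n_1,n_2)}\ \le\ p\ \le\ 1,
\]
then with probability at least \(1-D^{-3}\) the only solution of \eqref{eq:program} is \(M\).
\end{theorem}

This is the main theorem of Hariri \cite[Thm.~1.1]{hariri}, who obtained the constant \(2^{38}\). Our contribution is the proof. Logarithms are natural.

\paragraph{Earlier work.}
The analysis of \eqref{eq:program} by dual certificates begins with Cand\`es and Recht \cite{cr} and Cand\`es and Tao \cite{ct}. The golfing scheme of Gross \cite{gross}, also used by Recht \cite{recht}, corrects an approximate certificate repeatedly with fresh batches of observations. For square matrices, Chen \cite{chen} showed in this way that order \(\mu rn\log^2n\) observations suffice under the incoherence condition above. Ding and Chen \cite{dc} lowered the count to order \(\mu rn\log n\log(2\mu r)\).

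Hariri \cite{hariri} reached the optimal order and proved a matching minimax lower bound. That proof bounds the terms of a Neumann series through trace moments, cumulants and a count of coordinate classes. The simplest earlier proof we know is that of Yan et al.~\cite{yan}, stated for square matrices. Their certificate is a sum of U-statistics. For each degree \(k\), they split the sample into \(k\) batches by a random permutation and iterate a noncommutative Rosenthal inequality at a moment order proportional to \(1/k\). A matrix Chernoff bound supplies injectivity on the tangent space, and a further argument passes to Bernoulli sampling. The preprint \cite{later} treats related sampling and nonconvex recovery questions. Our comparison is with \cite{hariri} and \cite{yan} only.

Those two proofs use the whole sample in each of about \(\log D\) terms, and then undo the resulting dependence one degree at a time. We use each batch once, so this dependence never arises. Put
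\[
 L=\frac{\mu r}{n_1}+\frac{\mu r}{n_2}.
\]
A golfing step shrinks the residual in mean square as soon as its sampling rate is a large constant times \(L\), and we can afford order \(\log D\) such steps. The difficulty is that so small a batch may treat some rows badly. A large row or entry of the residual then passes into the certificate and spoils its operator norm.

Our remedy is to cap what a batch is asked to do. It receives a clipped copy of the residual, and the excess is carried forward. The cap bounds the operator norm of the sampling error whatever the residual does. It remains to show that the excess drains in \(O(\log D)\) steps, which takes one inequality for one potential.

Several ingredients are borrowed. Measuring a residual by its entries, rows and columns goes back to Chen \cite{chen}, and is also central in \cite{yan}. Truncating and passing on the remainder appears in the Kashin representation algorithm of Lyubarskii and Vershynin \cite{lv}. Exponential potentials are standard in balancing games \cite{spencer} and in drift arguments for queues \cite{hajek}. The two concentration arguments are known, and are credited where they are proved. What we believe to be new is the clipped iteration \eqref{eq:iteration} and the potential that controls it.

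Section~\ref{sec:reduction} defines the iteration and derives recovery from two estimates. Section~\ref{sec:potential} shows that one batch contracts the potential. Appendices~\ref{app:cosh} and~\ref{app:tails} contain the concentration arguments, and Appendix~\ref{app:subgradient} recalls the subgradient inequality for the nuclear norm.

\section{Reduction to two estimates on a clipped iteration}\label{sec:reduction}

We assume the hypotheses of Theorem~\ref{thm:main} from now on. Set \(S=UV\tp\), \(P_U=UU\tp\) and \(P_V=VV\tp\). The maps
\[
 P_TZ=P_UZ(I-P_V)+ZP_V,\qquad P_{T^\perp}Z=(I-P_U)Z(I-P_V)
\]
are complementary orthogonal projections for \(\langle X,Z\rangle=\tr(X\tp Z)\). The letter \(e\) always denotes a position, and \(E_e\) is the matrix with a one there and zeros elsewhere.

As in \cite{clmw}, we generate \(\Omega\) as a union of batches. Let \(m=\lceil125\log D\rceil\), and define \(\rho\in(0,1]\) by \((1-\rho)^m=1-p\). Let \(\Omega_1,\dots,\Omega_m\) be independent Bernoulli samples of rate \(\rho\). Their union has the law of \(\Omega\), so we take it to be \(\Omega\). Since \(m\le128\log D\) and \(m\rho\ge p\ge2^{16}L\log D\), we have
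\begin{equation}\label{eq:budget}
 \theta:=L/\rho\le2^{-9},\qquad m\theta\le\log D,\qquad L\le1 .
\end{equation}
Let \(R_t\) multiply the entries in \(\Omega_t\) by \(1/\rho\) and erase the others. Then \(I-R_t\) multiplies entry \(e\) by \(\xi_{t,e}=1-\rho^{-1}\mathbf 1_{e\in\Omega_t}\). These variables are independent, and
\[
 \E\xi_{t,e}=0,\qquad \E\xi_{t,e}^2\le1/\rho,\qquad|\xi_{t,e}|\le1/\rho .
\]

A \emph{block} \(B\) is a single position, a row or a column. Each position lies in three blocks. Give a single position the width \(w_B=L\), and give a row or column the width \(w_B=\sqrt L\). Write \(Q_B\) for the restriction of a matrix \(Q\) to \(B\), and call
\[
 x_B(Q)=\norm{Q_B}_F/w_B
\]
the \emph{load} of \(Q\) on \(B\). A matrix is \emph{flat} if all its loads are at most one. Each \(LE_e\) is flat because \(L\le1\). So is \(S\), since its entries are inner products of rows of \(U\) and \(V\), and its rows and columns have the norms of those rows. Define
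\[
 \clip(Q)_e=\frac{Q_e}{\max\{1,\ \max_{B\ni e}x_B(Q)\}} .
\]
Every entry in a block \(B\) is divided by at least \(x_B(Q)\), so \(\clip(Q)\) is flat.

Fix a flat target \(Z\) and put \(\beta=14\log D\). Starting from \(Q_0=\beta Z\), define for \(1\le t\le m\)
\begin{equation}\label{eq:iteration}
 G_t=\clip(Q_{t-1}),\qquad Q_t=Q_{t-1}-G_t+P_T(I-R_t)G_t .
\end{equation}
With \(Z=S\) and no clipping, this would be Gross's recursion. Our residual \(Q_t\) may leave the range of \(P_T\), which does no harm. Rearranging \eqref{eq:iteration} gives \(R_tG_t=Q_{t-1}-Q_t-P_{T^\perp}(I-R_t)G_t\). Summing over \(t\) produces a certificate supported on \(\Omega\):
\begin{equation}\label{eq:certificate}
 \sum_{t=1}^mR_tG_t=\beta Z-Q_m-P_{T^\perp}W,\qquad\text{where}\quad W=\sum_{t=1}^m(I-R_t)G_t .
\end{equation}

\begin{theorem}[Bounds on the residual and the accumulated error]\label{thm:tails}
For each fixed flat target \(Z\),
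\[
 \Prob\bigl(\norm{Q_m}_F>D^{-2}\bigr)\le D^{-5},\qquad
 \Prob\bigl(\norm W_{\op}>\beta/2\bigr)\le D^{-5}.
\]
\end{theorem}

The proof is completed in Appendix~\ref{app:tails}. We run the iteration on the same batches for every target in
\[
 \mathcal Z=\{S\}\cup\{LE_e:e\in[n_1]\times[n_2]\}.
\]
The extra targets \(LE_e\) take the place of the usual near-isometry estimate.

\begin{lemma}[Recovery from the clipped certificates]\label{lem:recovery}
If \(\norm{Q_m}_F\le D^{-2}\) and \(\norm W_{\op}\le\beta/2\) for every \(Z\in\mathcal Z\), then \(\norm{M+H}_*>\norm M_*\) for every nonzero \(H\) that vanishes on \(\Omega\).
\end{lemma}
\begin{proof}
Put \(N=P_{T^\perp}H\) and \(\eta=\max_{Z\in\mathcal Z}|\langle Z,H\rangle|\). All entries of \(H\) have size at most \(\eta/L\), and \(L\ge1/n_1+1/n_2\ge4/D\). Hence \(\eta>0\) and \(\norm H_F\le\sqrt{n_1n_2}\,\eta/L\le D^2\eta/8\).

The left side of \eqref{eq:certificate} is orthogonal to \(H\), so \(\beta\langle Z,H\rangle=\langle W,N\rangle+\langle Q_m,H\rangle\). Choose the target that attains \(\eta\). As \(\beta\ge1\), we get
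\[
 \eta\le\tfrac12\norm N_*+D^{-2}\norm H_F\le\tfrac12\norm N_*+\tfrac18\eta .
\]
Thus \(\norm N_*\ge\frac74\eta\). By Appendix~\ref{app:subgradient},
\[
 \norm{M+H}_*-\norm M_*\ge\langle S,H\rangle+\norm N_*\ge\tfrac34\eta>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:tails}]
There are \(n_1n_2+1\le D^2/2\) targets, and each violates the hypothesis of Lemma~\ref{lem:recovery} with probability at most \(2D^{-5}\). A union bound finishes the proof.
\end{proof}

\section{Following the residual through one batch}\label{sec:potential}

Let \(f(x)=\cosh x-1\). Our potential is the sum over all blocks
\[
 \Psi(Q)=\sum_Bw_B^2\,f\bigl(x_B(Q)\bigr).
\]
At small loads it is comparable to the squared Frobenius norm. At large loads it grows exponentially, so that removing one unit of load gains a constant factor. Since \(f(x)\ge x^2/2\) and each position lies in three blocks,
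\begin{equation}\label{eq:frob}
 \Psi(Q)\ge\tfrac32\norm Q_F^2 .
\end{equation}
A step of \eqref{eq:iteration} first removes the clipped part and then adds a centered error. We treat these in turn.

\subsection{Removing the clipped part}

\begin{lemma}[Clipping lowers the potential]\label{lem:clip}
Every matrix \(Q\) satisfies \(\Psi(Q-\clip(Q))\le\frac45\Psi(Q)\).
\end{lemma}
\begin{proof}
We use three properties of \(f\) on \((0,\infty)\). Its power series shows that \(f(x)/x^2\) is increasing and that \(u\mapsto f(\sqrt u)\) is convex. Also \(f'\ge f\), so \(\exp(-x)f(x)\) is increasing. This gives \(f((x-1)_+)\le\frac25f(x)\).

Abbreviate \(x_B=x_B(Q)\), and write the entries of \(Q'=Q-\clip(Q)\) as \(c_eQ_e\), where
\[
 c_e=1-1/\max\{1,\max_{B\ni e}x_B\}\in[0,1).
\]
If \(Q_B\ne0\), then \(x_B(Q')^2\) is the average of \((c_ex_B)^2\) over \(e\in B\) with weights \(Q_e^2/\norm{Q_B}_F^2\). Apply Jensen's inequality to \(f(\sqrt u)\), multiply by \(w_B^2=\norm{Q_B}_F^2/x_B^2\), and sum over blocks. This yields
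\[
 \Psi(Q')\le\sum_{e:\,Q_e\ne0}Q_e^2\sum_{B\ni e}\frac{f(c_ex_B)}{x_B^2},
 \qquad\text{while}\qquad
 \Psi(Q)=\sum_{e:\,Q_e\ne0}Q_e^2\sum_{B\ni e}\frac{f(x_B)}{x_B^2}.
\]
Fix \(e\) and compare the inner sums, which have three terms each. A block of largest load contributes at least a third of the sum on the right. For that block \(c_ex_B=(x_B-1)_+\), so its term loses at least three fifths of its value. The other two terms do not increase. The sum therefore loses at least one fifth.
\end{proof}

\subsection{Adding the sampling error}

Write \(\phi_e=P_TE_e\), so that \(P_T(I-R_t)G=\sum_e\xi_{t,e}G_e\phi_e\). Incoherence enters through the following bounds, of the kind used in \cite{chen}.

\begin{lemma}[Projected matrix units]\label{lem:units}
Every \(\phi_e\) is flat and satisfies \(\norm{\phi_e}_F^2\le L\). For every flat \(G\) and every block \(B\),
\begin{equation}\label{eq:variance}
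 \sum_eG_e^2\,\norm{(\phi_e)_B}_F^2\le Lw_B^2 .
\end{equation}
\end{lemma}
\begin{proof}
For \(e=(c,d)\), row \(a\) of \(\phi_e\) is \((P_U)_{ac}(I-P_V)_{d,:}+\mathbf 1_{a=c}(P_V)_{d,:}\). These two vectors are orthogonal, so the row has squared norm at most
\[
 K_{ac}=(P_U)_{ac}^2+\mathbf 1_{a=c}\,\mu r/n_2 .
\]
The matrix \(K\) is symmetric, with row sums \((P_U)_{aa}+\mu r/n_2\le L\). Summing over \(a\) gives \(\norm{\phi_e}_F^2\le L\). When \(B\) is row \(a\), the left side of \eqref{eq:variance} is at most \(\sum_cK_{ac}\norm{G_{c,:}}_2^2\le L^2\), as required. Columns follow by transposition.

Next, \((\phi_e)_{e'}=\langle\phi_e,\phi_{e'}\rangle=(\phi_{e'})_e\) has size at most \(L\). Together with \(\norm{\phi_e}_F\le\sqrt L\), this shows that \(\phi_e\) is flat. When \(B=\{e'\}\), the left side of \eqref{eq:variance} is at most \(L^2\norm{\phi_{e'}}_F^2\le L^3\).
\end{proof}

\begin{lemma}[One batch contracts the potential]\label{lem:step}
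For a fixed matrix \(Q\) and \(G=\clip(Q)\),
\[
 \E\,\Psi\bigl(Q-G+P_T(I-R_t)G\bigr)\le\exp(-1/5)\,\Psi(Q).
\]
\end{lemma}
\begin{proof}
Put \(Q'=Q-G\) and \(Q''=Q'+P_T(I-R_t)G\). On a block \(B\),
\[
 Q''_B/w_B=Q'_B/w_B+\sum_ey_e,\qquad y_e=\xi_{t,e}G_e(\phi_e)_B/w_B .
\]
The vectors \(y_e\) are independent and centered. Their norms are at most \(L/\rho\le1\), because \(G\) and \(\phi_e\) are flat. Let \(v_B=\sum_e\E\norm{y_e}_F^2\). By Lemma~\ref{lem:units}, \eqref{eq:frob} and \(|G_e|\le|Q_e|\),
\[
 v_B\le\theta,\qquad
 \sum_Bw_B^2v_B\le\frac3\rho\sum_eG_e^2\norm{\phi_e}_F^2\le3\theta\norm Q_F^2\le2\theta\,\Psi(Q).
\]
Lemma~\ref{lem:cosh} gives \(\E\cosh x_B(Q'')\le\exp(v_B)\cosh x_B(Q')\). Since \(\exp(v_B)\le1+2v_B\),
\[
 \E f\bigl(x_B(Q'')\bigr)\le(1+2\theta)f\bigl(x_B(Q')\bigr)+2v_B .
\]
Multiply by \(w_B^2\), sum over blocks, and use Lemma~\ref{lem:clip}:
\[
 \E\Psi(Q'')\le(1+2\theta)\Psi(Q')+4\theta\,\Psi(Q)\le\bigl(\tfrac45+6\theta\bigr)\Psi(Q).
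\]
By \eqref{eq:budget}, \(\frac45+6\theta<0.812<\exp(-1/5)\).
\end{proof}

\appendix
\section{A hyperbolic cosine bound for independent vectors}\label{app:cosh}

The next lemma is a special case of an inequality of Pinelis \cite{pinelis}.

\begin{lemma}\label{lem:cosh}
Let \(x\) be a fixed vector in a Euclidean space, and let \(y_1,\dots,y_k\) be independent centered random vectors of norm at most one. Then
\[
 \E\cosh\Bigl\|x+\sum_iy_i\Bigr\|\le\exp\Bigl(\sum_i\E\norm{y_i}^2\Bigr)\cosh\norm x .
\]
\end{lemma}
\begin{proof}
The function \(F(x)=\cosh\norm x\) is smooth. Its Hessian has eigenvalues \(\cosh\norm x\) and \(\sinh\norm x/\norm x\), both at most \(F(x)\). If \(\norm y\le1\) and \(s\ge0\), then \(F(x+sy)\le\exp(s)F(x)\). Taylor's formula gives
\[
 F(x+y)\le F(x)+\langle\nabla F(x),y\rangle+\norm y^2F(x)\int_0^1(1-s)\exp(s)\,ds ,
\]
and the integral is less than one. Hence \(\E F(x+y_i)\le(1+\E\norm{y_i}^2)F(x)\) for every \(x\). Integrate out the vectors one at a time.
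\end{proof}

\section{From one batch to the two tail bounds}\label{app:tails}

The Golden--Thompson inequality \cite{golden,thompson} states that \(\tr\exp(A+X)\le\tr(\exp A\,\exp X)\) for real symmetric matrices \(A\) and \(X\). We use it in the manner of Ahlswede and Winter \cite{aw} and Oliveira \cite{oliveira}, to prove the case of the matrix Freedman inequality \cite{oliveira,tropp} that we need.

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
\emph{The residual.} There are at most \(D^2\) blocks. Each has width at most one, and \(Q_0=\beta Z\) has load at most \(\beta\) on each. Thus \(\Psi(Q_0)\le D^2\exp(\beta)=D^{16}\). Since \(\Omega_t\) is independent of \(Q_{t-1}\), we can apply Lemma~\ref{lem:step} \(m\) times. With \eqref{eq:frob} this gives
\[
 \E\norm{Q_m}_F^2\le\E\Psi(Q_m)\le D^{16}\exp(-m/5)\le D^{-9}.
\]
Markov's inequality proves the first bound.

\emph{The accumulated error.} Here we use only that \(G_t\) is flat and is determined by the earlier batches. Define the symmetric \(D\times D\) matrices
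\[
 J_e=\begin{pmatrix}0&E_e\\E_e\tp&0\end{pmatrix},\qquad
 X_{t,e}=\zeta_{t,e}J_e-v_{t,e}J_e^2,\qquad\text{where}\quad
 \zeta_{t,e}=\xi_{t,e}(G_t)_e,\quad v_{t,e}=(G_t)_e^2/\rho .
\]
Reveal the variables \(\xi_{t,e}\) one at a time, batch by batch. Given the past, \(v_{t,e}\) is known, and \(\zeta_{t,e}\) is centered, with variance at most \(v_{t,e}\) and size at most one. Since \(\exp(s)\le1+s+s^2\) for \(|s|\le1\), the conditional expectation satisfies
\[
 \E\exp(\zeta_{t,e}J_e)\preceq I+v_{t,e}J_e^2\preceq\exp(v_{t,e}J_e^2).
\]
As \(J_e\) commutes with \(J_e^2\), it follows that \(\E\exp(X_{t,e})\preceq I\). By Golden--Thompson, \(\E\tr\exp(A+X_{t,e})\le\tr\exp A\) for every symmetric \(A\) determined by the past. Induction gives
\[
 \E\tr\exp\Bigl(\sum_{t,e}X_{t,e}\Bigr)\le D .
\]
The matrix \(\sum\zeta_{t,e}J_e\) has off-diagonal blocks \(W\) and \(W\tp\), so its largest eigenvalue is \(\norm W_{\op}\). The matrix \(\sum v_{t,e}J_e^2\) is diagonal. Its diagonal entries are the sums \(\rho^{-1}\sum_t\norm{(G_t)_B}_F^2\) for the rows and columns \(B\), and each is at most \(m\theta\le\log D\). So \(\sum X_{t,e}\) has an eigenvalue of at least \(\norm W_{\op}-\log D\), and
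\[
 \E\exp\bigl(\norm W_{\op}\bigr)\le D^2 .
\]
Markov's inequality at \(\beta/2=7\log D\) proves the second bound.
\end{proof}

\section{The subgradient inequality for the nuclear norm}\label{app:subgradient}

We recall the standard argument, as in \cite{cr}. Given \(H\), let \(U_1\Sigma_1V_1\tp\) be a compact singular value decomposition of \(N=P_{T^\perp}H\), and put \(S_1=U_1V_1\tp\), with \(S_1=0\) if \(N=0\). The columns of \(U_1\) are orthogonal to those of \(U\), and likewise for \(V_1\) and \(V\). Hence \(\norm{S+S_1}_{\op}=1\) and \(P_{T^\perp}S_1=S_1\). The latter gives \(\langle S_1,M\rangle=0\) and \(\langle S_1,H\rangle=\norm N_*\). By duality of the operator and nuclear norms,
\[
 \norm{M+H}_*\ge\langle S+S_1,M+H\rangle=\norm M_*+\langle S,H\rangle+\norm N_* .
\]

\end{document}
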